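# Which findings can be shown to replicate? Optimal design and analysis of the follow-up to a study of high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A primary study examines $m$ features, and an independent study follows up about $K$ of them. We determine the fraction of the replicated findings that can be discovered with false discovery rate (FDR) control, optimized over all follow-up designs and all methods of analysis. The answer is given by five explicit conditions on the two $p$-values of a finding. Our upper and lower bounds hold in finite samples, for arbitrary decreasing alternative densities, and their thresholds differ by a power of $\log K$. For normal statistics they give the exact asymptotic maximin power. If the FDR must be controlled under arbitrary dependence and only the most promising features are followed up, then adjusting the primary $p$-values for all $m$ features is unavoidable. Following up $D$ additional features chosen at random reduces this adjustment by a factor of up to $D+1$, and no design does essentially better. If the primary null statistics are jointly normal, with any correlation matrix, the additional features are not needed. When a fixed fraction of the signals is shared by the two studies, establishing replicability requires, to first order, no larger samples than a joint analysis.

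**Keywords:** False discovery rate; genome-wide association studies; minimax power; replicability analysis; two-stage design

## 1 Introduction

A genome-wide association study (GWAS) tests a very large number of features, and only a short list of them is tested again in a second cohort. The two studies may then be pooled, which is efficient for detecting an association (Skol et al., 2006). A pooled discovery, however, may be due entirely to one study. The claim that a finding has replicated is stronger, since it asserts that the null hypothesis is false in each study.

Bogomolov and Heller (2013) gave procedures that control the FDR of such claims. They adjust the primary $p$-values for all $m$ features, and the follow-up $p$-values for the selected features only. They left open how to choose the design in general, and how to estimate the unknown numbers of nulls that make their procedure conservative. Heller, Bogomolov and Benjamini (2014) observed that too few features are followed up to estimate the fraction that is null in both studies, and used an assumed lower bound instead. In both papers a finding must be close to genome-wide significance in the primary study alone. A joint analysis has no such requirement. It is therefore natural to ask whether the requirement comes from the goal of replicability, from the design, or from the method of analysis.

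We answer this question by characterizing the best attainable power. Suppose that $s$ features are non-null in both studies, $m_1$ are non-null in the primary study, and $m_2$ are non-null in the follow-up study. The follow-up study may examine the $K$ most promising features and $D$ others. Up to logarithmic factors, and in the worst case over the signals that do not replicate, a finding with primary $p$-value $u$ and follow-up $p$-value $v$ can be discovered if and only if

$$
u\lesssim \frac Km,\qquad uv\lesssim \frac sm,\qquad u\lesssim\frac{s}{m_2},\qquad v\lesssim \frac{s}{m_1},\qquad u\lesssim\frac{s(D+1)}{m}. \tag{1.1}
$$

The first four conditions are necessary even for an investigator who knows the signal strengths, has independent $p$-values, and samples sequentially. The fifth is the price of validity under arbitrary dependence. There are three consequences.

1. With $D=0$, the conditions reduce to $u\lesssim s/m$ and $v\lesssim s/m_1$. These are the thresholds of Bogomolov and Heller, which are therefore essentially optimal for the customary design under arbitrary dependence.
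2. The customary design is not optimal. Following up about $K/s$ features chosen at random, which we call *sentinels*, removes the fifth condition. The sample size needed in the primary study can then fall by an arbitrarily large factor.
3. For correlated normal statistics, the usual model for linkage disequilibrium, the fifth condition can be removed without changing the design.

Section 2 sets up the problem and reviews earlier work. Sections 3 and 4 give procedures with and without sentinels. Section 5 contains the main results on power. Examples and a discussion follow in Sections 6 and 7, and the proofs are in the appendices.

## 2 Notation, goal, and review

Let $P_1,P_2\in[0,1]^m$ be the vectors of $p$-values of the two studies. Here $P_{2j}$ is the $p$-value that feature $j$ yields if it is followed up. We assume that it does not depend on which other features are followed up. The features are partitioned into $I_{00},I_{10},I_{01},I_{11}$, which are non-null, respectively, in neither study, in the primary study only, in the follow-up study only, and in both. We write

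$$
s=|I_{11}|,\qquad m_1=s+|I_{10}|,\qquad m_2=s+|I_{01}|,\qquad H_k=\sum_{i=1}^k 1/i,
$$

and $\bar\Phi$ for the standard normal tail probability.

**Definition 2.1.** A *model* consists of such a partition and of laws for two independent vectors $P_1,P_2$, with $\Pr(P_{ij}\le t)\le t$ for all $t\geq 0$ whenever $j$ is null in study $i$. We consider three classes, $\mathcal M_{\rm ind}\subset\mathcal M_{\rm G}\subset\mathcal M_{\rm all}$.

- $\mathcal M_{\rm all}$ contains all models.
- $\mathcal M_{\rm G}$ contains the models whose primary null $p$-values either equal $2\bar\Phi(|Z_j|)$, where $Z$ is jointly normal with standard marginals and any correlation matrix, or are uniform and PRDS. PRDS means that the probability of any increasing set, given that one of these $p$-values equals $x$, is nondecreasing in $x$.
- $\mathcal M_{\rm ind}$ contains the models with independent $p$-values and uniform nulls.

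Throughout, $K\ge 1$ and $0\le D\le K$ are integers, and $0<q<1$. The *top list* consists of the $K$ features with the smallest primary $p$-values, in increasing order, with ties broken by index.

**Definition 2.2.** A *$(K,D)$-strategy* observes $P_1$ and then examines follow-up $p$-values one at a time. Each choice may depend on all that has been observed and on independent randomization. At most $D$ of the examined features lie outside the top list. The strategy ends by claiming that some of the examined features belong to $I_{11}$.

Every design that follows up at most $K$ features, combined with any analysis, is a $(K,K)$-strategy. If $R$ claims are made, of which $T$ are true and $F$ are false, then

$$
\mathrm{FDR}=E\{F/\max(R,1)\},\qquad \mathrm{Power}=E(T)/s .
$$

We seek the largest power subject to $\mathrm{FDR}\le q$.

### 2.1 The two stage approach

The procedures in this paper share their last step. Let $\mathcal R_1$ be a selected set of size $R_1\le K$, and let $a_j,b_j$ be multipliers for $j\in\mathcal R_1$. The *step-up rule* computes

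$$
R=\max\big\{r\ge0:\ \#\{j\in\mathcal R_1: a_jP_{1j}\le r,\ b_jP_{2j}\le r\}\ge r\big\}, \tag{2.1}
$$

where $r$ ranges over the integers, and claims the features counted at $r=R$. By maximality there are exactly $R$ of them.

The FDR procedure of Bogomolov and Heller (2013) takes $a_j=m/q_1$ and $b_j=R_1/q_2$, where $q_1+q_2=q$. It controls the FDR for independent $p$-values if the selection rule is *valid*. This means that changing the primary $p$-value of a selected feature, in a way that keeps it selected, leaves $\mathcal R_1$ unchanged. Arbitrary dependence is handled by harmonic factors. Heller, Bogomolov and Benjamini (2014) reduce $a_j$ by a constant factor, which is below five at their default setting.

### 2.2 Related work

When both studies report every feature, the numbers of nulls can be estimated, or the nulls can be filtered. See Heller and Yekutieli (2014), Bogomolov and Heller (2018), Wang et al. (2022), Liu and Lin (2026), and the review of Bogomolov and Heller (2023). The minimax results of Liu and Lin concern the estimation of error rates. For a single study, the limits of power were found by Arias-Castro and Chen (2017) and, sharply, by Abraham, Castillo and Roquain (2024). Haupt, Castro and Nowak (2011) studied adaptive sampling when the signals are the same at every stage. We know of no earlier bound on the power of all designs and analyses for replicability in a follow-up study.

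## 3 Replicability analysis with sentinels

The primary $p$-value protects against features that are null in the primary study but look convincing in the follow-up study. The multiplier $m$ allows for every feature to be of this kind. A random sample of features shows how many really are.

The *sentinels* $S_1,\dots,S_D$ are drawn uniformly from $\{1,\dots,m\}$, with replacement and independently of both studies. They are followed up together with the selected features.

**Procedure 3.1.** The sentinel procedure with parameters $q_1+q_2=q$:

1. Select at most $K$ features using the primary study only. Follow up these features and the sentinels.
2. Let $X=\#\{d:P_{2,S_d}\le q_2\}$ and $\widehat m=m(1+X)/(D+1)$.
3. Apply (2.1) with $a_j=\widehat m/q_1$ and $b_j=R_1/q_2$.

Since $\widehat m\le m$, this procedure makes every claim that the procedure of Bogomolov and Heller makes from the same selection.

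**Theorem 3.1.** *Procedure 3.1 has $\mathrm{FDR}\le q$ in each of the following cases.*

1. *All $p$-values are independent and the selection rule is valid.*
2. *The model and the selection rule are arbitrary, $a_j$ is multiplied by $H_K$, and $b_j$ is multiplied by $H_{R_1}$.*

To reach all of the region (1.1), each feature needs its own multipliers. We adjust each of its $p$-values by its rank in the other study. The rank in the follow-up study is not observed, so we estimate it from the sentinels.

**Procedure 3.2.** The ranked sentinel procedure at level $q$:

1. Select and order at most $K$ features using the primary study only. Let $\rho_j$ be the position of $j$ in this list. Follow up these features and the sentinels.
2. Let $\widehat m_j=m\,(1+\#\{d:P_{2,S_d}\le P_{2j}\})/(D+1)$.
3. Apply (2.1) with $a_j=2H_{K+1}^2\widehat m_j/q$ and $b_j=2H_{K+1}^2\rho_j/q$.

**Theorem 3.2.** *For every selection rule, Procedure 3.2 has $\mathrm{FDR}\le q$ throughout $\mathcal M_{\rm all}$.*

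Both theorems are proved in Appendix A.

**Remark 3.1.** These proofs use familiar tools. The binomial identity behind $\widehat m$ is standard in adaptive FDR control (Benjamini, Krieger and Yekutieli, 2006). The ratio $\widehat m_j/m$ is a conformal $p$-value (Vovk, Gammerman and Shafer, 2005). The harmonic factors are handled as in Benjamini and Yekutieli (2001) and Blanchard and Roquain (2008).

## 4 Replicability analysis without sentinels

Suppose that all features with $P_{1j}\le\tau$ are followed up. Under independence, the primary nulls among them are a random sample of all primary nulls, so they can take the place of sentinels. Theorem 5.2 below shows that this fails under arbitrary dependence. For correlated normal statistics it can be made to work, provided that the selected features are counted with logarithmic weights.

Put $L=2+\log_2(K/q)$ and $\ell=\lceil\log_2K\rceil$. Then

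$$
L\ge\max\{H_{K+1},\ \ell+1,\ \log(3K/q)\}. \tag{4.1}
$$

Divide $[0,1]$ into the $\ell+1$ *bins* $(2^{-l-1},2^{-l}]$, $0\le l<\ell$, and $[0,2^{-\ell}]$.

**Procedure 4.1.** The procedure at level $q$ with cut-off $0<\tau\le K/m$:

1. Let $\mathcal R_1=\{j:P_{1j}\le\tau\}$. If $R_1>K$, stop and make no claims. Otherwise follow up $\mathcal R_1$, and let $\rho_j$ be the position of $j$ in the top list.
2. Let $W_j$ be the sum of $\min\{\log(\tau/P_{1k}),L\}$ over all $k\in\mathcal R_1$ for which $P_{2k}$ lies in the same bin as $P_{2j}$.
3. Apply (2.1) with $b_j=3L^2\rho_j/q$, and with $a_j=21L^2W_j/(\tau q)$ if $P_{1j}\le\tau/2$ and $a_j=\infty$ otherwise.

This is a $(K,0)$-strategy, and it uses no information about the correlations.

**Theorem 4.1.** *Procedure 4.1 has $\mathrm{FDR}\le q$ throughout $\mathcal M_{\rm G}$.*

Appendix B gives the proof.

**Remark 4.1.** The normal case needs its own argument, since two-sided normal $p$-values need not be PRDS. Even the Benjamini–Hochberg procedure can exceed its level for them (Dobriban, 2026). We borrow from Wei (2026) the observation that $\sum_k\log_+(\tau/P_{1k})$ is an even convex function of the normal statistics, so that Prékopa's theorem applies. Wei used it to bound the size of the Simes test. Here it gives an estimate of the number of nulls. Reading the multiplicity from the $p$-values that pass a cut-off goes back to conditional testing (Zhao, Small and Su, 2019; Ellis, Pecanka and Goeman, 2020).

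## 5 The limits of power

Let $s\ge1$. For $\lambda>0$, let $\mathcal C_D(\lambda)$ be the set of $(u,v)\in[0,1]^2$ that satisfy the following conditions.

| | Condition | Obstacle |
|---|---|---|
| (C1) | $u\le\lambda K/m$ | the follow-up budget |
| (C2) | $uv\le\lambda s/m$ | features in $I_{00}$ |
| (C3) | $u\le\lambda s/m_2$ | features in $I_{01}$ |
| (C4) | $v\le\lambda s/m_1$ | features in $I_{10}$ |
| (C5) | $u\le\lambda s(D+1)/m$ | a larger $I_{01}$ that the design cannot rule out |

The expected fraction of the replicated features that fall in this region is

$$
\Psi_D(\lambda)=\frac1s\sum_{j\in I_{11}}\Pr\{(P_{1j},P_{2j})\in\mathcal C_D(\lambda)\}.
$$

It depends only on the counts and on the marginal laws of the replicated features. If $D+1\ge K/s$, then (C1) implies (C5), and so $\Psi_D=\Psi_K$.

**Theorem 5.1.** *Let $0<\varepsilon<1$ and $\delta=q\varepsilon^3/(105L^4)$. In every model with $2m_1\le K$:*

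1. *Procedure 3.2, applied to the top list, has $\mathrm{Power}\ge\Psi_D(\delta)-4\varepsilon$.*
2. *Procedure 4.1 with $\tau=\varepsilon K/m$ has $\mathrm{Power}\ge\Psi_K(\delta)-5\varepsilon$.*

The proof is in Appendix C. Neither procedure uses $s$, $m_1$, $m_2$, or the signal strengths.

For the converse we assume that

$$
2m_1\le K\le m/8,\qquad m_2\le m/4. \tag{5.1}
$$

Fix the counts $s,m_1,m_2$, and fix nonincreasing densities $f_i,g_i$ on $[0,1]$ for $i=1,\dots,s$. Let $\mathcal P\subset\mathcal M_{\rm ind}$ consist of the models with these counts in which the replicated features have, in some order, the pairs of densities $(f_i,g_i)$. The other non-null $p$-values have densities among the $f_i$ in the primary study, and among the $g_i$ in the follow-up study. The strategies in the next theorem may depend on all of these quantities.

**Theorem 5.2.** *Assume (5.1), and let $\lambda>0$.*

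1. *If a $(K,K)$-strategy has $\mathrm{FDR}\le q$ throughout $\mathcal P$, then at some model in $\mathcal P$,*
$$\mathrm{Power}\le\Psi_K(\lambda)+q+56/\lambda.$$
2. *If a $(K,D)$-strategy has $\mathrm{FDR}\le q$ throughout $\mathcal M_{\rm all}$, then at some model in $\mathcal P$,*
$$\mathrm{Power}\le\Psi_D(\lambda)+q+56/\lambda.$$

The proof is in Appendix D. The term $q$ is natural, since a strategy may claim every examined feature with probability $q$, and nothing otherwise. Note that the loss in item 2 occurs at a model with independent $p$-values. It is caused by having to guard against dependence, whether or not dependence is present.

For normal statistics the two theorems meet. Let $\pi^*(\mathcal M)$ be the *maximin power*. This is the supremum, over $(K,D)$-strategies with $\mathrm{FDR}\le q$ throughout $\mathcal M$, of the infimum of the power over the models in $\mathcal M$ with the given counts and the given marginal laws for the replicated features.

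**Corollary 5.1.** *Assume (5.1). For $j\in I_{11}$ let $P_{ij}=2\bar\Phi(|X_{ij}|)$, where $X_{ij}\sim N(\theta_{ij},1)$ and $|\theta_{ij}|\ge\mu\ge2$. There is an absolute constant $C$ such that, with $\eta=C\log(L\mu/q)/\mu$,*

$$
\Psi_D(1)-\eta\ \le\ \pi^*(\mathcal M_{\rm all})\ \le\ \Psi_D(1)+q+\eta .
$$

*For every $D$, the same bounds with $\Psi_K(1)$ in place of $\Psi_D(1)$ hold for $\pi^*(\mathcal M_{\rm G})$ and $\pi^*(\mathcal M_{\rm ind})$.*

The proof is in Appendix E. Suppose that $\mu\to\infty$, $\log\log K=o(\mu)$, and $q\to0$ with $\log(1/q)=o(\mu)$. Then the maximin power is $\Psi_D(1)+o(1)$ in $\mathcal M_{\rm all}$, and $\Psi_K(1)+o(1)$ in the two smaller classes. Procedures 3.2 and 4.1 attain these values, uniformly over the effect sizes, which may all be different.

**Remark 5.1.** For $D=0$, condition (C5) implies (C1), (C2) and (C3). The region becomes the rectangle $u\le\lambda s/m$, $v\le\lambda s/m_1$. Up to constants, this is the rejection region of Bogomolov and Heller when $R\approx s$ and $R_1\approx m_1$. By Theorem 5.2, no analysis of the top list that is valid under arbitrary dependence can reach substantially beyond it.

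## 6 GWAS examples

**Example 1.** We compute the sample sizes that are needed. Let every replicated feature have effect $\sqrt{2r_i\log m}$ in study $i$, so that $r_i>0$ is proportional to the sample size of that study. Up to rounding, let

$$
s=m^{\beta},\quad m_1=m^{\beta_1},\quad m_2=m^{\beta_2},\quad K=m^\kappa,\quad D+1=m^d,
$$

with $\beta\le\beta_1<\kappa<1$, $\beta\le\beta_2<1$ and $0\le d\le\kappa$. Take $q=1/\log m$. The $p$-values of a replicated feature are $m^{-r_i+o_P(1)}$. By Corollary 5.1, $\pi^*(\mathcal M_{\rm all})\to1$ if

$$
r_1>\max\{1-\kappa,\ \beta_2-\beta,\ 1-\beta-d\},\qquad r_2>\beta_1-\beta,\qquad r_1+r_2>1-\beta, \tag{6.1}
$$

and $\pi^*(\mathcal M_{\rm all})\to0$ if any of these inequalities is strictly reversed. For $\mathcal M_{\rm G}$ and $\mathcal M_{\rm ind}$, the term $1-\beta-d$ is deleted.

The procedures reviewed in Section 2.1 need $r_1\ge1-\beta$, however large the follow-up study. Indeed, their claims satisfy $P_{1j}=O(R/m)$, and FDR control forces $\Pr(R>2s)\le2q$. With enough sentinels and a large enough follow-up study, (6.1) divides the primary sample size by $(1-\beta)/\max(1-\kappa,\beta_2-\beta)$. This ratio can be arbitrarily large.

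Suppose next that a fixed fraction of the signals replicate, so that $\beta_1=\beta_2=\beta$. With $d\ge\kappa-\beta$, or in $\mathcal M_{\rm G}$, the conditions become $r_1>1-\kappa$ and $r_1+r_2>1-\beta$. A joint analysis cannot improve on them, even if all signals are shared. In that case $m_1=m_2=s$, its FDR coincides with the FDR for replicability, and item 1 of Theorem 5.2 applies to it.

**Example 2.** In the Crohn's disease example of Bogomolov and Heller (2013), $m=635{,}547$, and 126 features with primary $p$-values below $5\times10^{-5}$ were followed up. With $(q_1,q_2)=(0.04,0.01)$ they made 36 claims, at a primary threshold of $2.3\times10^{-6}$.

No sentinels were measured, so the following calculation is hypothetical. Suppose that 126 sentinels had been added. If almost all features are null, then $X$ has mean about 1.3. For $X=1$, Procedure 3.1 gives $\widehat m\approx10{,}009$, and the primary threshold rises to at least $1.4\times10^{-4}$. For any $X\le4$ it exceeds $5\times10^{-5}$. Every selected feature would then pass the primary threshold, and the follow-up $p$-values alone would decide the claims.

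## 7 Discussion

The need for genome-wide significance in the primary study is not inherent in replicability. Under arbitrary dependence it comes from the design. A follow-up study that looks only at promising features cannot rule out that many unpromising ones would have looked as good. A small random sample rules this out. For correlated normal statistics, the features that are selected by chance serve the same purpose.

Procedure 3.1 is the one we suggest for practice, since it keeps every claim of the existing procedure. Procedures 3.2 and 4.1 establish what is attainable. Their logarithmic factors and constants are conservative, and they may be less powerful than Procedure 3.1 in problems of moderate size.

Several questions remain. We have not found the best power of $\log K$ in Theorem 5.1. The converse concerns the least favorable strengths of the signals that do not replicate, and it assumes that the top list has room for the primary signals. Its error is additive, so it does not determine the number of discoveries when the power is close to zero. Finally, we do not address the conjecture of Bogomolov and Heller that their unmodified procedure is robust to dependence.

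## Appendix A. Proofs of Theorems 3.1 and 3.2

For $x\ge0$ let $\varphi_k(x)=\mathbf I[x\le k]/\max(\lceil x\rceil,1)$. This function is nonincreasing, and its integral is $H_k$. Hence, if $r\in\{1,\dots,k\}$, $a>0$, and $\Pr(P\le t)\le t$ for all $t\ge0$, then

$$
\frac{\mathbf I[x\le r]}{r}\le\varphi_k(x),\qquad E\varphi_k(aP)\le\frac{H_k}{a}. \tag{A.1}
$$

Let $w_j=\mathbf I[j\text{ is claimed}]/\max(R,1)$. A false claim is null in at least one study. Therefore

$$
\mathrm{FDR}\le\sum_{j\in I_{00}\cup I_{01}}Ew_j+\sum_{j\in I_{10}}Ew_j. \tag{A.2}
$$

We call the two sums the *primary part* and the *follow-up part*. By (2.1) and (A.1), a claimed feature satisfies $w_j\le\varphi_K(a_jP_{1j})$ and $w_j\le\varphi_{R_1}(b_jP_{2j})$.

In all of our procedures, $\mathcal R_1$ and $b_j$ depend only on the primary study. Conditioning on that study gives

$$
\text{follow-up part}\le E\sum_{j\in\mathcal R_1}H_{R_1}/b_j, \tag{A.3}
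$$

where the sum is taken to be zero if Procedure 4.1 stops in step 1.

**Proof of Theorem 3.1.** Let $N=\#\{j\le m:P_{2j}\le q_2\}$. Given $P_2$, the count $X$ is binomial with parameters $D$ and $N/m$. Thus

$$
E(N/\widehat m\mid P_2)=1-(1-N/m)^{D+1}\le1. \tag{A.4}
$$

In both items a claimed feature has $P_{2j}\le q_2$, because $R\le R_1$.

*Item 1.* Suppose that $\mathcal R_1$, the multipliers, and the $p$-values of all features other than $j$ are fixed. Then $R$ is the same for all values of $(P_{1j},P_{2j})$ at which $j$ is claimed. To see this, let two such values give $r\le r'$. Feature $j$ is counted at $r'$ in both cases, so the two counts at $r'$ agree, and maximality gives $r=r'$.

Let $j$ be null in the primary study, and condition on everything except $P_{1j}$. The selection rule is valid, so all values of $P_{1j}$ at which $j$ is claimed give the same $\mathcal R_1$, and hence the same $R=r$. A claim requires $P_{1j}\le rq_1/\widehat m$. The conditional mean of $w_j$ is therefore at most $q_1\mathbf I[P_{2j}\le q_2]/\widehat m$. By (A.4), the primary part is at most $q_1$.

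Let $j\in I_{10}$, and condition on everything except $P_{2j}$. The values of $P_{2j}$ at which $j$ is claimed are all at most $q_2$. They give the same $\widehat m$, even if $j$ is a sentinel, and hence the same $R$. The conditional mean of $w_j$ is therefore at most $q_2/R_1$ if $j\in\mathcal R_1$, and zero otherwise. So the follow-up part is at most $q_2$.

*Item 2.* Condition on $P_2$ and the sentinels, which determine $\widehat m$. For a primary null $j$, (A.1) bounds the conditional mean of $w_j$ by $q_1\mathbf I[P_{2j}\le q_2]/\widehat m$. By (A.4), the primary part is at most $q_1$. By (A.3), the follow-up part is at most $q_2$. ∎

**Proof of Theorem 3.2.** Since $\sum_j1/\rho_j\le H_K$, (A.3) bounds the follow-up part by $q/2$.

The formula for $\widehat m_j$ makes sense for every $j\le m$, and it does not involve the primary study. By (A.1), the primary part is at most $q(2H_{K+1})^{-1}\sum_{j=1}^mE(1/\widehat m_j)$.

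Let $S_0$ be one more independent uniform draw. For $0\le d\le D$, put $n_d=\#\{0\le e\le D:P_{2,S_e}\le P_{2,S_d}\}$. By exchangeability of the draws,

$$
\sum_{j=1}^mE\frac1{\widehat m_j}=E\frac{D+1}{n_0}=E\sum_{d=0}^D\frac1{n_d}\le H_{D+1}.
$$

The inequality holds because the $k$th smallest of the $n_d$ is at least $k$. Since $D\le K$, the primary part is at most $q/2$. ∎

## Appendix B. Proof of Theorem 4.1

**Lemma B.1.** *In a model from $\mathcal M_{\rm G}$, let $\mathcal N$ be a fixed set of primary nulls, and let $W=\sum_{k\in\mathcal N}\log_+(\tau/P_{1k})$. Then for every $c>0$,*

$$
\sum_{j\in\mathcal N}E\big\{\mathbf I[P_{1j}\le\tau/2]\,\varphi_K(cWP_{1j})\big\}\le\frac{7H_K}{c\tau}.
$$

**Proof.** We first show that $\Pr(W\le w\mid P_{1j}=x)$ is nondecreasing in $x$. Under PRDS this holds because $\{W\le w\}$ is an increasing set.

In the normal case, $-\log\bar\Phi$ is convex and increasing. Hence $\{W\le w\}$ is a symmetric convex set in the coordinates $Z=(Z_k)_{k\in\mathcal N}$. Write $Z=Z_j\gamma+A\xi$, where $\gamma$ is a vector, $A$ is a matrix, and $\xi$ is a standard normal vector independent of $Z_j$. Marginals of log-concave functions are log-concave (Prékopa, 1973). So $z\mapsto\Pr(W\le w\mid Z_j=z)$ is log-concave. It is also even, and is therefore nonincreasing in $|z|$, as required.

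Let $e_j$ be the $j$th term of the sum in the lemma, and let $\tau/2<y<\tau$. Since $\varphi_K$ is nonincreasing,

$$
e_j=\int_0^{\tau/2}E\{\varphi_K(cWx)\mid P_{1j}=x\}\,dx
\le\int_0^{\infty}E\{\varphi_K(cWx)\mid P_{1j}=y\}\,dx
=\frac{H_K}{c}E\Big(\frac1W\,\Big|\,P_{1j}=y\Big).
$$

Multiply by $\log(\tau/y)$ and integrate over $y\in(\tau/2,\tau)$. The integral of this weight is $\tau(1-\log2)/2\ge\tau/7$. With the convention $0/0=0$, we obtain

$$
\frac\tau7\,e_j\le\frac{H_K}{c}\,E\,\frac{\log_+(\tau/P_{1j})}{W}.
$$

The ratios on the right sum to at most one. ∎

We now prove the theorem. Let $\Omega$ be the event that $\log(\tau/P_{1j})\le L$ for all primary nulls. By (4.1), $\Pr(\Omega^c)\le m\tau e^{-L}\le q/3$. So $\Omega^c$ contributes at most $q/3$ to the FDR. By (A.3), the follow-up part is at most $q/3$.

It remains to bound the primary part on $\Omega$. Condition on $P_2$, and fix a bin. Let $\mathcal N$ be the set of all primary nulls whose follow-up $p$-value lies in this bin, whether or not they are selected. On $\Omega$, every claimed $j\in\mathcal N$ has $P_{1j}\le\tau/2$ and $W_j\ge W$. Lemma B.1 with $c=21L^2/(\tau q)$ bounds the contribution of the bin by $qH_K/(3L^2)\le q/(3L)$. There are at most $L$ bins, so their total is at most $q/3$. ∎

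## Appendix C. Proof of Theorem 5.1

**Lemma C.1.** *Consider at most $n$ null $p$-values with arbitrary dependence, and let $N(t)$ be the number that are at most $t$. With probability at least $1-\varepsilon$,*

$$
\min\{N(t),K\}\le nLt/\varepsilon\quad\text{for all }t\ge0.
$$

**Proof.** We may assume $n\ge1$. Let $a=nL/\varepsilon$. If $r=\min\{N(t),K\}>at$, then $r\ge1$, and at least $r$ of the $p$-values satisfy $aP\le r$. By (A.1), the sum of $\varphi_K(aP)$ over the $p$-values is then at least one. This sum has mean at most $nH_K/a\le\varepsilon$, so Markov's inequality applies. ∎

Call a replicated feature *good* if its $p$-values $(u,v)$ lie in $\mathcal C_D(\delta)$ for item 1, or in $\mathcal C_K(\delta)$ for item 2. Let $Y$ be the number of good features. We will show that every good feature $j$ is selected and satisfies

$$
a_ju\le\varepsilon s,\qquad b_jv\le\varepsilon s, \tag{C.1}
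$$

except on an event of probability at most $3\varepsilon$ for item 1, and $4\varepsilon$ for item 2.

This suffices. If (C.1) holds and $Y\ge\varepsilon s$, then all good features are counted in (2.1) at $r=Y$, so all are claimed. Thus $T\ge Y-\varepsilon s$ off the exceptional event. Since $Y\le s$, taking expectations proves both items.

*The top list and the multiplier $b_j$.* Apply Lemma C.1 to the primary nulls, with $n=m$. For a good feature, (C1) gives $mLu/\varepsilon<K/2$. The number of primary $p$-values at most $u$ is therefore at most $m_1+mLu/\varepsilon<K$. So the feature is in the top list, and by (C4) and (C2),

$$
\rho_jv\le m_1v+mLuv/\varepsilon\le2L\delta s/\varepsilon.
$$

In both procedures this gives $b_jv\le6L^3\delta s/(q\varepsilon)\le\varepsilon s$. The exceptional probability is $\varepsilon$.

*The multiplier $a_j$ in item 1.* By Markov's inequality, at most $Dm_2/(m\varepsilon)$ of the sentinel draws are non-null in the follow-up study, except with probability $\varepsilon$. Given the sentinels, apply Lemma C.1 with $n=D\le K$ to the follow-up $p$-values of the other draws. Except with total probability $2\varepsilon$, we obtain

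$$
\widehat m_j\le\frac m{D+1}+\frac{m_2}\varepsilon+\frac{mLv}\varepsilon .
$$

Conditions (C5), (C3) and (C2) give $\widehat m_ju\le3L\delta s/\varepsilon$. Hence $a_ju\le6L^3\delta s/(q\varepsilon)\le\varepsilon s$.

*The multiplier $a_j$ in item 2.* The procedure stops in step 1 only if more than $K/2$ primary null $p$-values are at most $\tau$. This has probability at most $2m\tau/K=2\varepsilon$.

For a bin with right endpoint $t$, sum $\min\{\log_+(\tau/P_{1k}),L\}$ over all $k$ with $P_{2k}$ in the bin. A primary null has $E\log_+(\tau/P_{1k})\le\tau$, and the studies are independent. Treating $I_{11},I_{10},I_{01},I_{00}$ in turn, the mean of this sum is at most

$$
Ls+Lm_1t+\tau m_2+\tau mt .
$$

There are at most $L$ bins. Except with probability $\varepsilon$, the sum in every bin is therefore at most $L/\varepsilon$ times this bound.

A good feature has $u/\tau\le\delta/\varepsilon\le1/2$, and its bin has $t\le\max(2v,1/K)$. It follows that $m_1t\le s$, $m_2u\le\delta s$ and $mut\le2\delta s$. Thus

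$$
\frac{uW_j}{\tau}\le\frac L\varepsilon\Big(\frac{2L\delta s}{\varepsilon}+3\delta s\Big)\le\frac{5L^2\delta s}{\varepsilon^2}.
$$

Hence $a_ju\le105L^4\delta s/(q\varepsilon^2)=\varepsilon s$. ∎

## Appendix D. Proof of Theorem 5.2

We may assume that $\lambda\ge56$. Write $m_0=|I_{00}|$. By (5.1), $m_0\ge m/2\ge s$.

### D.1 A random model

We create $m$ *labels*, each with a type and a pair of densities. The labels $i=1,\dots,s$ have type 11 and densities $(f_i,g_i)$. Each of them has its own *companions*:

- $\lfloor m_2/s\rfloor-1$ labels of type 01, with densities $(1,g_i)$;
- $\lfloor m_1/s\rfloor-1$ labels of type 10, with densities $(f_i,1)$;
- $\lfloor m_0/s\rfloor$ labels of type 00, with densities $(1,1)$.

Further labels with densities $(1,g_1)$, $(f_1,1)$ and $(1,1)$ bring the counts to their prescribed values.

Each label $c$ receives $p$-values $(U_c,V_c)$ with its densities, all independently. An independent uniform permutation $\sigma$ places the labels on the features. Given $\sigma$, this is a model in $\mathcal P$. So the FDR averaged over $\sigma$ is at most $q$, and it suffices to bound the power averaged over $\sigma$. We say that a label is examined or claimed when its feature is.

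**Lemma D.1.** *Suppose that a nonnegative score is assigned to each feature, as a function of $P_1$, $P_2$ and the randomization of the strategy. Let $w_c$ be the score of the feature that carries label $c$. Fix labels $i$ and $c$. Let $\mathcal A$ be an event on which exchanging $(U_i,V_i)$ with $(U_c,V_c)$ does not decrease the joint density. Then $E(w_i\mathbf I[\mathcal A])\le Ew_c$.*

**Proof.** Exchange the two pairs of $p$-values, and also exchange $\sigma(i)$ with $\sigma(c)$. This map preserves the product of Lebesgue measure and the law of $\sigma$. It leaves $P_1$ and $P_2$ unchanged, so it turns $w_i$ into $w_c$. On $\mathcal A$ it does not decrease the density. A change of variables gives the result. ∎

The lemma does not depend on the particular densities of the labels. We also use the following consequence of Chebyshev's inequality:

$$
\Pr(N<\nu/2)\le4/\nu\quad\text{if $N$ is binomial with mean at least }\nu>0. \tag{D.1}
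$$

### D.2 Condition (C1)

Fix $i\le s$. Let $e_c$ indicate that label $c$ is examined, and let $M_i$ be the number of labels $c$ of type 00 with $U_c\le U_i$.

Replace $V_i$ by an independent uniform variable. The strategy runs in the same way until it examines $i$, so $(e_i,U_i,M_i)$ is unchanged. In the modified experiment, Lemma D.1 applies to $i$, any label $c$ of type 00, and the event $\{U_c\le U_i\}$, because $f_i$ is nonincreasing. At most $2K$ labels are examined. Summing over $c$ therefore gives $E(e_iM_i)\le2K$.

Given a value $U_i>\lambda K/m$, the count $M_i$ is binomial with mean at least $\lambda K/2$. By Markov's inequality and (D.1),

$$
\Pr\{i\text{ is examined and violates (C1)}\}\le\frac{2K}{\lambda K/4}+\frac8{\lambda K}\le\frac{16}\lambda. \tag{D.2}
$$

### D.3 Conditions (C2), (C3) and (C4)

Say that a companion $c$ *beats* $i$ if each null $p$-value of $c$ is at most the corresponding $p$-value of $i$. On this event the exchange does not decrease the joint density. Indeed, $f_i$ and $g_i$ are nonincreasing, and in a study where $c$ is non-null the two labels have the same density.

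Let $N_i$ be the number of companions that beat $i$. Apply Lemma D.1 with $w_c=\mathbf I[c\text{ is claimed}]/\max(R,1)$. Different labels $i$ have different companions, and no companion is replicated. Hence

$$
E\sum_{i=1}^sw_iN_i\le\mathrm{FDR}\le q .
$$

Call $i$ *masked* if $N_i\ge\lambda/8$. If $B$ is the number of masked labels that are claimed, then

$$
E\{B/\max(R,1)\}\le8/\lambda. \tag{D.3}
$$

Now condition on $(U_i,V_i)$. The number of companions of a given type that beat $i$ is binomial. If (C2) fails, its mean for type 00 is $\lfloor m_0/s\rfloor U_iV_i\ge mU_iV_i/(4s)\ge\lambda/4$. If (C3) fails, then $m_2/s>\lambda\ge4$, so its mean for type 01 is at least $m_2U_i/(2s)\ge\lambda/2$. The case of (C4) is symmetric. By (D.1),

$$
\Pr\{i\text{ violates one of (C2)–(C4) and is not masked}\}\le16/\lambda. \tag{D.4}
$$

### D.4 Proof of item 1

Since $R=F+T$ and $T\le s$, every $b$ with $0\le b\le T$ satisfies

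$$
\frac bs\le\frac{F+b}{\max(R,1)}. \tag{D.5}
$$

A claimed label $i\le s$ either lies in $\mathcal C_K(\lambda)$, or is covered by the event in (D.2) or (D.4), or is masked. By (D.3), and (D.5) with $b=B$,

$$
\mathrm{Power}\le\Psi_K(\lambda)+\frac{32}\lambda+\frac{EB}{s}\le\Psi_K(\lambda)+q+\frac{40}\lambda .
$$

### D.5 Proof of item 2

Let $t=\lambda s(D+1)/m$. If $t\ge1$, condition (C5) always holds and item 1 applies. So assume that $t<1$, which implies $\lambda<m$. Let $Q=\{i\le s:U_i>t\}$, and let $B'$ be the number of claimed labels in $Q$. We will prove that

$$
E\frac{F+B'}{\max(R,1)}\le q+\frac{16}\lambda. \tag{D.6}
$$

The idea is to build a second experiment, in which the labels in $Q$ are primary nulls, and which the strategy rarely distinguishes from the first.

*Construction.* Let $n=\lceil1/t\rceil-1$. Then $1\le n<1/t\le n+1$, and $sn\le m/\{\lambda(D+1)\}\le m/8$.

Let $J$ be the set of labels $c$ of type 00 with $U_c>1/2$. Let $\mathcal E$ be the event $m_0/4\le|J|\le3m_0/4$. Chebyshev's inequality gives $\Pr(\mathcal E^c)\le4/m_0\le8/\lambda$. On $\mathcal E$ we have $|J|\ge m/8\ge sn$. Moreover, at least $m/8\ge K$ labels have primary $p$-value at most $1/2$, so no label of $J$ is in the top list.

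On $\mathcal E$, choose disjoint sets $A_i\subset J$ of size $n$, one for each $i\in Q$, uniformly at random. In the second experiment, $V_c$ is replaced by a fresh draw from $g_i$ for every $c\in A_i$. Everything else is kept, including the randomization of the strategy.

*The two runs usually agree.* They agree unless the first run examines a label in $\bigcup_iA_i$. That run examines at most $D$ labels of $J$. Given the whole first experiment, each of these lies in $\bigcup_iA_i$ with probability at most $sn/|J|$. The probability that $\mathcal E$ holds and the runs differ is thus at most $8Dsn/m\le8/\lambda$.

*The second experiment is a mixture of models in $\mathcal M_{\rm all}$.* Call $\{i\}\cup A_i$ a *block*. Condition on $J$, on $Q$, on the sets $A_i$, on the set of features occupied by each block, and on the positions of all labels outside the blocks. This conditioning determines whether $\mathcal E$ holds, and we assume that it does.

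Within each block the placement of the labels remains uniform. The follow-up $p$-values in block $i$ are independent with the common density $g_i$, so they are independent of that placement. It follows that $P_1$ and $P_2$ are conditionally independent.

Consider a feature in block $i$. With probability $1/(n+1)$ its primary $p$-value is $U_i$, which exceeds $t$. Otherwise its primary $p$-value is uniform on $(1/2,1]$. Its distribution function at $x\in[0,1]$ is therefore at most

$$
\frac{\mathbf I[x>t]}{n+1}+\frac n{n+1}(2x-1)_+\ \le\ x .
$$

For $x\le1/2$ this inequality follows from $1/(n+1)\le t$. For $x\ge1/2$, replace the indicator by one, and check the resulting linear inequality at $x=1/2$ and $x=1$.

Now declare the features in the blocks to be of type 01. Declare the labels of type 00 outside $J$ to be of type 10, and keep all other types. Every $p$-value declared null is then conditionally uniform or stochastically larger. So the conditional law, with these types, is a model in $\mathcal M_{\rm all}$, and the strategy has FDR at most $q$ in it.

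The replicated features of this model are the labels $i\le s$ outside $Q$. When the two runs agree, its number of false claims is therefore $F+B'$. Averaging over the conditioning, and adding the two exceptional probabilities, proves (D.6).

*Conclusion.* Let $b$ be the number of claimed labels $i\le s$ that are masked or lie in $Q$. Then $b\le\min(T,B+B')$. Every other claimed label $i\le s$ lies in $\mathcal C_D(\lambda)$ or is covered by (D.2) or (D.4). By (D.5), (D.3) and (D.6),

$$
\mathrm{Power}\le\Psi_D(\lambda)+\frac{32}\lambda+E\frac{F+B'+B}{\max(R,1)}\le\Psi_D(\lambda)+q+\frac{56}\lambda. \qquad∎
$$

## Appendix E. Proof of Corollary 5.1

Let $P=2\bar\Phi(|X|)$, where $X\sim N(\theta,1)$ and $|\theta|\ge\mu$. The density of $P$ at $2\bar\Phi(x)$ is $e^{-\theta^2/2}\cosh(\theta x)$. It is nonincreasing in the $p$-value, so Theorem 5.2 applies.

For all $t>0$ and $A\ge1$,

$$
\Pr(t<P\le At)\le(1+2\log A)/\mu. \tag{E.1}
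$$

To see this, note first that $\Pr(|X|<\mu/2)\le\bar\Phi(\mu/2)\le1/\mu$. The derivative of $-\log\bar\Phi(x)$ is at least $x$. Hence, on $|X|\ge\mu/2$, the event in (E.1) confines $|X|$ to an interval of length at most $2\log(A)/\mu$. The density of $|X|$ is below one, which gives (E.1).

The region $\mathcal C_D(\lambda)$ is defined by one bound on each of $u$, $v$ and $uv$, and all three bounds are proportional to $\lambda$. Apply (E.1) to each, conditioning on $v$ in the case of the product. For $\lambda'\le\lambda$ this gives

$$
0\le\Psi_D(\lambda)-\Psi_D(\lambda')\le3\{1+2\log(\lambda/\lambda')\}/\mu .
$$

The lower bounds now follow from Theorems 3.2, 4.1 and 5.1 with $\varepsilon=1/\mu$, for which $1/\delta=105L^4\mu^3/q$. The upper bounds follow from Theorem 5.2 with $\lambda=\mu$, since $\mathcal P\subset\mathcal M_{\rm ind}$. ∎
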